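\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\og}{\overline{\mathfrak g}}
\newcommand{\oG}{\overline G}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fn}{\mathfrak n}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\tri}{\triangleright}
\newcommand{\oexp}{\operatorname{\overline{exp}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
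\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\BCH}{BCH}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Traces, signatures and global integration of post-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mencattini, Quesney and Silva used post-symmetric braces and the post-Lie Magnus expansion to integrate the post-Lie algebras that are complete with respect to a filtration. We drop this hypothesis and determine all the finite-dimensional real and complex post-Lie algebras for which their construction extends to a post-Lie group. Over $\mathbb C$, the condition is that the right multiplication by every post-Lie product has trace zero. Over $\R$ there are exactly two obstructions, a trace and a signature, both computed by linear algebra. This answers a question of Der\'e and Origlia, who had settled the nilpotent case. As an application, we prove a conjecture of Burde, Dekimpe and Monadjem on perfect Lie algebras.
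\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every finite-dimensional Lie algebra comes from a Lie group, but not every finite-dimensional post-Lie algebra comes from a post-Lie group. This paper decides which ones do. We begin with the pre-Lie case, where the answer is classical and serves as a model.

A \emph{pre}-Lie algebra can be integrated in two senses. If it is complete with respect to a filtration, it has a group of formal flows \cite{AG}. If it is finite-dimensional over $\R$, it defines an affine action of a Lie group on a vector space, and one asks whether this action is simply transitive. By the work of Helmstetter \cite{Hel} and Segal \cite{Seg}, this happens exactly when all the right multiplications have trace zero.

A \emph{post}-Lie algebra \cite{Val} is a Lie algebra $(\g,[-,-])$ with a bilinear product $\tri$ such that the maps $\nabla_x=x\tri -$ are derivations of $[-,-]$ and satisfy
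\begin{equation}\label{eq:pl}
[\nabla_x,\nabla_y]=\nabla_{[[x,y]]},\qquad\text{where}\quad [[x,y]]=x\tri y-y\tri x+[x,y].
\end{equation}
Then $\og=(\g,[[-,-]])$ is a second Lie algebra. In \cite{MQS}, Mencattini, Quesney and Silva identified the operad of post-Lie algebras with an operad of planar trees. Its corollas act as the \emph{post-symmetric braces}, given by $T_0=\operatorname{id}$ and
\[
T_n(x_1,\dots,x_n;y)=x_1\tri T_{n-1}(x_2,\dots,x_n;y)-\sum_{k=2}^nT_{n-1}(x_2,\dots,x_1\tri x_k,\dots,x_n;y).
\]
Their paper culminates in an integration theorem, which relates the braces to the \emph{post-Lie Magnus expansion} $\chi(x)=x-\frac12x\tri x+\cdots$ of \cite{EFLMMK}. It states that, in a complete post-Lie algebra,
\begin{gather}
E(x):=\sum_{n\geq0}\frac1{n!}T_n(x,\dots,x;-)=e^{\nabla_{\chi(x)}},\label{eq:E}\\
\BCH_{[[-,-]]}\big(\chi(x),\chi(y)\big)=\chi\big(\BCH_{[-,-]}(x,E(x)y)\big).\label{eq:bch}
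\end{gather}
In the later language of \cite{BGST}, these formulas produce a \emph{post-group}. In finite dimension, however, completeness forces both $\g$ and $\og$ to be nilpotent.

Without completeness the construction still makes sense near the origin, see \cite{MQ}, and the problem is to know when it is global. This problem is discussed in \cite{DL} and is the ``Main question'' of \cite[Section 2]{DO2}. Conditions at the level of groups are given in \cite{JSZ} for the closely related Rota--Baxter operators; see also \cite{BGW} for algebraic groups. Criteria in terms of the product $\tri$ were found for $\g$ and $\og$ both nilpotent in \cite{BDV}, and for $\g$ two-step nilpotent in \cite{DO1}. The strongest result we know of is due to Der\'e and Origlia \cite[Theorem A]{DO2}: if the Lie algebra $\g$ is nilpotent, then integrability is equivalent to the polynomial identity
\begin{equation}\label{eq:DO}
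\det\Big(R_y+\sum_{l\geq0}\frac{B_l}{l!}\ad_y^l\Big)=1,\quad\forall y\in\g,
\end{equation}
where $R_y(x)=x\tri y$ and the $B_l$ are the Bernoulli numbers.

\medskip
\emph{Main results.}
We solve the problem with no assumption on $\g$ or $\og$. Set $\tau(y)=\tr R_y$.

In Section \ref{sec:action} we show that $\g$ comes from a post-Lie group precisely when $\chi$ continues analytically to the whole group, and also precisely when the brace series $E$ continues to an analytic map $\g\to\GL(\g)$. In that case \eqref{eq:bch} becomes a global identity; see Proposition \ref{prop:magnus}.

Section \ref{sec:trace} settles the complex case. By Theorem \ref{thm:complex},
\[
\text{a complex post-Lie algebra is integrable}\iff \tau(x\tri y)=0\ \text{ for all }x,y\in\g .
\]

Over $\R$ no criterion of this shape can exist, because two real forms of one complex post-Lie algebra may behave differently (Example \ref{ex:sl2}). The missing ingredient is provided in Section \ref{sec:signature}, where the transitivity of certain actions on a real semisimple group is detected by signatures of the Killing form (Theorem \ref{thm:transitive}). In Section \ref{sec:real} this yields an integer $\df(\g)\geq0$ and our main result, Theorem \ref{thm:real}:
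\[
\text{a real post-Lie algebra is integrable}\iff \tau\text{ vanishes on the nilradical of }\g\ \text{ and }\ \df(\g)=0 .
\]
For nilpotent $\g$ it reduces \eqref{eq:DO} to the linear condition $\tau=0$. We then determine when \eqref{eq:bch} holds on the whole of $\g$ in the exponential solvable case (Corollary \ref{cor:exp}), and which Rota--Baxter operators integrate (Corollary \ref{cor:RB}). Finally, Corollary \ref{cor:levi} shows that, over $\mathbb C$, the Lie algebras $\g$ and $\og$ have isomorphic Levi subalgebras whenever $\og$ is perfect. This extends the rigidity theorem \cite[Theorem 3.3]{BDM1}, where $\og$ is semisimple, and proves the conjecture stated in the introduction of \cite{BDM2}.

\subsection{Conventions}

The ground field $\K$ is $\R$ or $\mathbb C$, and \emph{analytic} means $\K$-analytic. From now on $\g$ is a finite-dimensional post-Lie algebra. Lie-theoretic terms applied to $\g$ refer to the bracket $[-,-]$. In particular $\fr$ and $\fn$ denote its radical and its nilradical. What we call integrable is called complete in \cite{DO2}.

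The connected and simply connected $\K$-Lie groups of $\g$ and $\og$ are $G$ and $\oG$, with exponential maps $\exp$ and $\oexp$. We identify $\Aut(G)$ with $\Aut(\g)$. The group $\Aff(G)=G\rtimes\Aut(G)$ has Lie algebra $\g\rtimes\Der(\g)$ and acts on $G$ by $(a,A)\cdot b=a\,A(b)$.

We use the following classical facts.
\begin{itemize}
\item[(F1)] The ideals $\fr$ and $\fn$ are stable under $\Der(\g)$, and every derivation of $\fr$ maps $\fr$ into $\fn$ \cite[\S5]{Bou}.
\item[(F2)] In a Lie group $A$ with finitely many components, every compact subgroup lies in a maximal compact subgroup $C$. All such $C$ are conjugate, and $A/C$ is a Euclidean space \cite[Chapter XV]{Hoc}.
\item[(F3)] A real linear algebraic group is the semidirect product of its unipotent radical and of a fully reducible algebraic subgroup, called a Levi subgroup. Every fully reducible subgroup is conjugate into any given Levi subgroup \cite{Mos2}. A fully reducible algebraic subgroup of $\GL_n(\R)$ is stable under transposition for some scalar product \cite{Mos1}.
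\item[(F4)] A nonempty closed analytic subset $\Sigma$ of a real analytic manifold $M$ has a nonzero fundamental class in the Borel--Moore homology group $H^{BM}_{\dim\Sigma}(\Sigma;\mathbb Z/2)$ \cite{BH}. By Poincar\'e duality, it follows that $H^*(M,M\setminus\Sigma;\mathbb Z/2)\neq0$.
\end{itemize}

\section{An affine action}\label{sec:action}

This preparatory section translates integrability first into the non-vanishing of one function on $G$, and then into a property of the series $\chi$ and $E$.

\subsection{Integrable post-Lie algebras}

\begin{defn}[\cite{BGST}]
A \emph{post-Lie group} is a $\K$-Lie group $\Gamma$ with a smooth product $\tri$ (holomorphic if $\K=\mathbb C$) such that each $a\tri-$ is an automorphism of $\Gamma$ and
\[
\big(a\,(a\tri b)\big)\tri c=a\tri(b\tri c),\quad\forall a,b,c\in\Gamma.
\]
\end{defn}

The formula $a\circ b=a\,(a\tri b)$ defines a second Lie group law on $\Gamma$, and the differential at $e$ of $a\mapsto a\tri-$ defines a post-Lie product on the Lie algebra of $\Gamma$. A post-Lie algebra obtained in this way is called \emph{integrable}.

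By \eqref{eq:pl}, the map $j(x)=(x,\nabla_x)$ is a morphism of Lie algebras $\og\to\g\rtimes\Der(\g)$. It integrates to a morphism $u\mapsto(\Theta(u),\Lambda_u)$ from $\oG$ to $\Aff(G)$, so that
\begin{equation}\label{eq:cocycle}
\Theta(uv)=\Theta(u)\,\Lambda_u(\Theta(v)),\qquad d_e\Theta=\operatorname{id}.
\end{equation}
Thus $\oG$ acts on $G$ by $u\cdot a=\Theta(u)\Lambda_u(a)$, and $\Theta(\oG)$ is the orbit of $e$, which is open. Trivialize $TG$ by right translations. The infinitesimal action at $a\in G$ is the endomorphism $P_a$ of $\g$ given by
\begin{equation}\label{eq:P}
P_a(x)=\frac{d}{dt}\Big|_{t=0}\exp(tx)\,e^{t\nabla_x}(a)\,a^{-1}=\Ad_a\operatorname{pr}\big(\Ad_{a^{-1}}j(x)\big).
\end{equation}
In the last expression $\Ad$ is the adjoint representation of $\Aff(G)$, and $\operatorname{pr}$ is the projection onto $\g$ along $\Der(\g)$. We set
\[
\delta(a)=\det P_a .
\]
This is an analytic function on $G$ with $\delta(e)=1$. The equivalences in the next lemma are known; compare \cite[Theorem 3.1]{DO2}.

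\begin{lem}\label{lem:basic}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\g$ is integrable;
\item[(b)] $\delta$ has no zero;
\item[(c)] $\oG$ acts transitively on $G$;
\item[(d)] $\Theta$ is an analytic diffeomorphism.
\end{enumerate}
Moreover, every post-Lie subalgebra of an integrable post-Lie algebra is integrable.
\end{lem}

\begin{proof}
Let $\Gamma$ integrate $\g$, and let $p\colon G\to\Gamma$ be the morphism whose differential is the identity. By \eqref{eq:P}, $P_a$ is the right-trivialized differential at $e$ of the diffeomorphism $b\mapsto b\circ p(a)$. Hence (a) implies (b). If (b) holds, all orbits are open, and (c) follows since $G$ is connected. If (c) holds, the orbit map $\Theta$ is a covering of the simply connected manifold $G$, whence (d). If (d) holds, \eqref{eq:cocycle} shows that $a\tri b=\Lambda_{\Theta^{-1}(a)}(b)$ makes $G$ a post-Lie group integrating $\g$.

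Let $\g'$ be a post-Lie subalgebra and $i\colon G'\to G$ the induced morphism. By \eqref{eq:P}, the endomorphism of $\g'$ attached to $a\in G'$ is the restriction of $P_{i(a)}$. It is therefore injective if $\g$ is integrable.
\end{proof}

For a pre-Lie algebra $\delta$ is the polynomial $\det(\operatorname{id}+R_y)$, whose use as a relative invariant goes back to \cite{Hel}. This invariance persists in general.

\begin{lem}\label{lem:relinv}
The linear form $\tau$ is the differential of a character $c\colon\oG\to\K^\times$, and
\begin{equation}\label{eq:relinv}
\delta(u\cdot a)=c(u)\,\delta(a),\quad\forall u\in\oG,\ a\in G.
\end{equation}
In particular $\delta\circ\Theta=c$, and $\tau([[x,y]])=0$ for all $x,y\in\g$.
\end{lem}

\begin{proof}
The right-trivialized differential of $a\mapsto u\cdot a$ is $\Ad_{\Theta(u)}\Lambda_u$ at every point, and this is a representation of $\oG$. Write $\overline{\Ad}$ and $\overline{\ad}$ for the adjoint representations of $\oG$ and $\og$. Differentiating $u\cdot(\oexp(tx)\cdot a)=\oexp(t\,\overline{\Ad}_ux)\cdot(u\cdot a)$ gives
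\[
\Ad_{\Theta(u)}\Lambda_u\,P_a=P_{u\cdot a}\,\overline{\Ad}_u .
\]
So \eqref{eq:relinv} holds for the character $c(u)=\det(\Ad_{\Theta(u)}\Lambda_u)/\det\overline{\Ad}_u$. Since $\overline{\ad}_x=\nabla_x-R_x+\ad_x$, its differential is
\begin{equation}\label{eq:tau}
\tr(\ad_x+\nabla_x)-\tr\overline{\ad}_x=\tau(x),
\end{equation}
as required.
\end{proof}

\subsection{Relating the action with the Magnus expansion}

We recall how $\chi$ is defined in \cite[Section 5]{MQS}. Extend $\nabla_x$ to a derivation of $\mathcal U(\g)$. The operators $M_x(A)=xA+\nabla_xA$ make $\mathcal U(\g)$ a $\mathcal U(\og)$-module, and $\phi(A)=M_A(1)$ is an isomorphism of coalgebras $\mathcal U(\og)\to\mathcal U(\g)$. The series $\chi(tx)\in t\g[[t]]$ is determined by
\[
\phi\big(e^{\chi(tx)}\big)=e^{tx},
\]
the exponentials being taken in $\mathcal U(\og)[[t]]$ and $\mathcal U(\g)[[t]]$ respectively. The following interpretation of $\chi$ comes from \cite{MQ}.

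\begin{lem}\label{lem:local}
The series $\chi$ and $E$ converge near $0$, where they satisfy $\Theta(\oexp\chi(x))=\exp x$ and $\Lambda_{\oexp\chi(x)}=E(x)$.
\end{lem}

\begin{proof}
View $\mathcal U(\g)$ and $\mathcal U(\og)$ as the convolution algebras of distributions supported at the identity. Differentiating the push-forward by $b\mapsto\exp(tx)e^{t\nabla_x}(b)$ shows that the action of $\oG$ on $G$ makes $x\in\og$ act on $\mathcal U(\g)$ by $M_x$. Hence the push-forward by the orbit map $\Theta$ is $\phi$.

Let $\chi'$ be the analytic germ defined by $\Theta(\oexp\chi'(x))=\exp x$ and $\chi'(0)=0$. Expanding in $t$ the Dirac mass at the point $\Theta(\oexp\chi'(tx))=\exp tx$ gives $\phi(e^{\chi'(tx)})=e^{tx}$. Thus $\chi$ is the Taylor series of $\chi'$. The assertion on $E$ follows from \eqref{eq:E}, read as an identity of formal series.
\end{proof}

\begin{prop}\label{prop:magnus}
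The following are equivalent:
\begin{enumerate}
\item[(i)] $\g$ is integrable;
\item[(ii)] the germ $\exp x\mapsto\oexp\chi(x)$ extends to an analytic map $X\colon G\to\oG$;
\item[(iii)] the germ $E$ extends to an analytic map $E\colon\g\to\GL(\g)$.
\end{enumerate}
In this case $X$ is a diffeomorphism, $\Lambda_{X(\exp x)}=E(x)$ for all $x\in\g$, and
\begin{equation}\label{eq:global}
X(a)\,X(b)=X\big(a\,\Lambda_{X(a)}(b)\big),\quad\forall a,b\in G.
\end{equation}
\end{prop}

\begin{proof}
If (i) holds, then $X=\Theta^{-1}$ has all the stated properties, by Lemmas \ref{lem:basic} and \ref{lem:local} and by \eqref{eq:cocycle}. If (ii) holds, then $x\mapsto\Lambda_{X(\exp x)}$ extends $E$, which gives (iii).

Assume (iii). By analytic continuation each $E(x)$ preserves the bracket, so it lies in $\Aut(G)$. Fix $x\in\g$ and consider the analytic curve $\gamma(t)=(\exp tx,E(tx))$ in $\Aff(G)$, for $t\in\R$. By Lemma \ref{lem:local}, its logarithmic derivative lies in $j(\og)$ for small $t$, hence for all $t$. Therefore $\gamma(1)$ lies in the image of $\oG$ and preserves the orbit $\Theta(\oG)$.

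Let $G_n\subset G$ be the set of products of $n$ exponentials, with $G_0=\{e\}$. It is invariant under $\Aut(G)$, so $\gamma(1)\cdot G_n=\exp(x)\,G_n$. Since $x$ is arbitrary, induction gives $G_n\subset\Theta(\oG)$ for all $n$. The sets $G_n$ cover $G$, so the action is transitive and (i) holds.
\end{proof}

For $a=\exp x$ and $b=\exp y$ near $e$, Formula \eqref{eq:global} is exactly \eqref{eq:bch}.

\section{The trace obstruction}\label{sec:trace}

We now extract from Lemma \ref{lem:relinv} a sufficient condition for integrability. Over $\mathbb C$ it is also necessary, while over $\R$ only a related condition on the nilradical is.

\begin{prop}\label{prop:suff}
If $\tau(x\tri y)=0$ for all $x,y\in\g$, then $\g$ is integrable.
\end{prop}

\begin{proof}
Since $\tau$ kills $[[x,y]]$, it also kills $[x,y]$. So it is the differential of a character $\psi\colon G\to\K^\times$. From $\tau\circ\nabla_x=0$ we get $\psi\circ\Lambda_u=\psi$ for all $u\in\oG$. By \eqref{eq:cocycle}, $\psi\circ\Theta$ is then a character of $\oG$ with differential $\tau$, so that $\psi\circ\Theta=c=\delta\circ\Theta$. The analytic functions $\psi$ and $\delta$ agree on the open set $\Theta(\oG)$, hence everywhere. Thus $\delta$ has no zero.
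\end{proof}

\begin{thm}\label{thm:complex}
For a finite-dimensional complex post-Lie algebra $\g$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\g$ is integrable;
\item[(ii)] $\sum_{n\geq0}\frac1{n!}T_n(x,\dots,x;-)$ converges to an invertible operator, locally uniformly in $x\in\g$;
\item[(iii)] $\tr R_{x\tri y}=0$ for all $x,y\in\g$.
\end{enumerate}
\end{thm}

\begin{proof}
The homogeneous expansion of an entire function converges locally uniformly, so (i) and (ii) are equivalent by Proposition \ref{prop:magnus}. In view of Proposition \ref{prop:suff}, it remains to deduce (iii) from the non-vanishing of $\delta$.

By \eqref{eq:P}, the function $\delta$ is a polynomial in matrix coefficients of finite-dimensional holomorphic representations of $G$. It is therefore a matrix coefficient of one such representation $\varrho$. Fix $x\in\g$, and for $a\in G$ put $f_a(t)=\delta(a\exp tx)$. This is an entire function of exponential type without zeros. By Hadamard's factorization theorem, $f_a(t)=\delta(a)e^{\lambda(a)t}$ for some $\lambda(a)\in\mathbb C$.

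If $Q$ is the characteristic polynomial of $d\varrho(x)$, then $Q(d/dt)f_a=0$, so $\lambda(a)$ is a root of $Q$. As $\lambda(a)=f_a'(0)/f_a(0)$ is continuous in $a$, it is constant. Hence $\delta(a\exp x)=\delta(a)\delta(\exp x)$ for all $a$ and $x$, and $\delta$ is a character of $G$.

Since $\delta\circ\Theta=c$, the differential of this character is $\tau$, and \eqref{eq:relinv} reduces to $\delta\circ\Lambda_u=\delta$. Thus $\tau\circ\Lambda_u=\tau$ for all $u$, and so $\tau\circ\nabla_x=0$ for all $x$.
\end{proof}

The next proof uses fixed points of semisimple affine maps, a standard device in the study of simply transitive actions; see \cite{Aus} and \cite[Section 4]{DO2}. Its nilpotent case can also be read off from \eqref{eq:DO}.

\begin{prop}\label{prop:nec}
If a real post-Lie algebra is integrable, then $\tau(\fn)=0$.
\end{prop}

\begin{proof}
By (F1), $R_y(\g)\subset\fn$ for $y\in\fn$. So $\fn$ is a post-Lie subalgebra, and $\tau(y)=\tr(R_y|_{\fn})$ for $y\in\fn$. This subalgebra is integrable by Lemma \ref{lem:basic}, and we may assume $\g=\fn$.

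Then $G$ is a unipotent algebraic group, $\Aff(G)$ is a linear algebraic group acting algebraically on it, and $\delta$ is a polynomial by \eqref{eq:P}. Let $u\in\oG$, and let $\sigma\in\Aff(G)$ be the semisimple part of $(\Theta(u),\Lambda_u)$. The representation of $\Aff(G)$ on polynomial functions respects Jordan decompositions, so \eqref{eq:relinv} gives $\delta\circ\sigma=c(u)\delta$.

A Levi subgroup of $\Aut(G)$ is also one of $\Aff(G)$. By (F3), $\sigma$ is conjugate to an element of $\Aut(G)$, so it fixes some $a\in G$. As $\delta(a)\neq0$, we get $c(u)=1$. Hence $\tau=0$.
\end{proof}

\section{The signature obstruction}\label{sec:signature}

This section concerns real semisimple groups only. Let $\fs$ be a real semisimple Lie algebra with Killing form $\kappa$, and let $S$ be the identity component of $\Aut(\fs)$, whose Lie algebra we identify with $\fs$. The group $S\times S$ acts on $S$ by $(s_1,s_2)\cdot s=s_1ss_2^{-1}$, preserving the bi-invariant pseudo-Riemannian metric $\langle-,-\rangle$ defined by $\kappa$.

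Fix a Cartan decomposition $\fs=\mathfrak k\oplus\mathfrak p$, and let $K\subset S$ be the corresponding maximal compact subgroup. It is connected, and $(k,z)\mapsto ke^z$ is a diffeomorphism $K\times\mathfrak p\to S$. The retraction $ke^z\mapsto k$ is $K\times K$-equivariant.

\begin{defn}
For a subspace $\mathfrak a\subset\fs\oplus\fs$, we let $\iota(\mathfrak a)$ be the largest dimension of a subspace of $\mathfrak a$ on which $\kappa\oplus\kappa$ is negative definite. We denote by $\fd$ the diagonal of $\fs\oplus\fs$, so that $\iota(\fd)=\dim K$.
\end{defn}

\begin{lem}\label{lem:index}
Let $A$ be an open subgroup of an algebraic subgroup of $\Aut(\fs)\times\Aut(\fs)$, with Lie algebra $\mathfrak a$. The maximal compact subgroups of $A$ have dimension $\iota(\mathfrak a)$.
\end{lem}

\begin{proof}
Real algebraic groups have finitely many components, so we may assume $A$ algebraic. The form $\kappa\oplus\kappa$ is the trace form of the representation on $\fs\oplus\fs$. It is negative definite on the Lie algebra of every compact subgroup, which gives one inequality.

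For the other, use (F3) to write $\mathfrak a=\mathfrak l\oplus\mathfrak u$, where $\mathfrak u$ belongs to the unipotent radical and $\mathfrak l$ to a Levi subgroup $L$ stable under transposition. The ideal $\mathfrak u$ acts by zero on the composition factors of $\fs\oplus\fs$, so it is orthogonal to $\mathfrak a$. The algebra $\mathfrak l$ is the orthogonal sum of its symmetric part, where the form is positive definite, and its skew-symmetric part, where it is negative definite. The latter has dimension $\iota(\mathfrak a)$, and it is the Lie algebra of the compact group of orthogonal elements of $L$.
\end{proof}

The next lemma is the key step. Its proof ends with a perturbation argument in the manner of Ekeland's variational principle \cite{Eke}.

\begin{lem}\label{lem:meets}
Every open orbit in $S$ of a subgroup $H\subset S\times S$ meets $K$.
\end{lem}

\begin{proof}
Put $\rho(ke^z)=|z|=\kappa(z,z)^{1/2}$. This function is smooth on $S\setminus K$, and we claim that there
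\begin{equation}\label{eq:eikonal}
\langle d\rho,d\rho\rangle=1 .
\end{equation}
By left $K$-invariance it is enough to check this at $e^z$, with $z\neq0$. The tangent space at this point is spanned by the velocities of the curves $e^{tw}e^z$, $w\in\mathfrak k$, and $e^{z+tv}$, $v\in\mathfrak p$. In the left trivialization these velocities are
\[
e^{-\ad_z}w\qquad\text{and}\qquad\frac{1-e^{-\ad_z}}{\ad_z}\,v .
\]
The image of $\ad_z$ is orthogonal to $z$, so their products with $z/|z|$ are $0$ and $\kappa(v,z)/|z|$. These are also the derivatives of $\rho$ along the two curves. So the gradient of $\rho$ is the left translate of $z/|z|$, which proves \eqref{eq:eikonal}.

Suppose that an open orbit $O=H\cdot s$ misses $K$. Let $m=\inf_O\rho$, and choose $h_n\in H$ with $\rho(h_n\cdot s)\to m$. The functions $\rho_n=\rho\circ h_n$ are smooth on $O$ and bounded below by $m$. They satisfy \eqref{eq:eikonal}, because the $h_n$ are isometries.

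Choose coordinates $\xi$ centered at $s$ whose closed unit ball $B$ lies in $O$, and put $\varepsilon_n=\rho_n(s)-m+1/n$. The function $\rho_n+\varepsilon_n\|\xi\|^2$ is at least $m+\varepsilon_n$ on $\partial B$, and is smaller than $m+\varepsilon_n$ at $s$. So it attains its minimum on $B$ at an interior point, where the coordinates of $d\rho_n$ are at most $2\varepsilon_n$ in absolute value. The coefficients of the dual metric are bounded on $B$ and $\varepsilon_n\to0$. This contradicts $\langle d\rho_n,d\rho_n\rangle=1$ for large $n$.
\end{proof}

Comparing maximal compact subgroups is a classical way to obtain necessary conditions for transitivity; see \cite{Oni}, where reductive subgroups are treated. The point of the following theorem is that, for arbitrary algebraic subgroups, the resulting count of dimensions is also sufficient.

\begin{thm}\label{thm:transitive}
Let $H$ be the identity component of an algebraic subgroup of $\Aut(\fs)\times\Aut(\fs)$ whose Lie algebra $\fh$ satisfies $\fh+\fd=\fs\oplus\fs$. Then
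\begin{equation}\label{eq:ineq}
\iota(\fh)-\iota(\fh\cap\fd)\leq\iota(\fd),
\end{equation}
with equality if and only if $H$ acts transitively on $S$.
\end{thm}

\begin{proof}
The orbit $O$ of $e$ is open. By Lemma \ref{lem:index}, the maximal compact subgroups of $H$ have dimension $m_H=\iota(\fh)$. Those of the stabilizer of any point of $O$ have dimension $m_J=\iota(\fh\cap\fd)$.

We first record a consequence of (F2). Let $J$ be such a stabilizer, and let $C_J\subset C'$ be maximal compact subgroups of $J$ and of $H$. Then
\begin{equation}\label{eq:he}
C'/C_J\longrightarrow H/C_J\longrightarrow H/J=O
\end{equation}
are homotopy equivalences. Indeed, the first map is the inclusion of a fiber in a bundle over the Euclidean space $H/C'$, and the second is a bundle with Euclidean fiber $J/C_J$.

If $O=S$, the closed connected manifolds $C'/C_J$ and $K$ are thus homotopy equivalent. Their homology modulo $2$ shows that they have the same dimension, so equality holds in \eqref{eq:ineq}.

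We turn to the inequality. After conjugating $H$ in $S\times S$, and translating $O$ accordingly, we may assume that a maximal compact subgroup $C$ of $H$ lies in $K\times K$. By Lemma \ref{lem:meets} there is a point $k\in O\cap K$. Let $J$ be its stabilizer in $H$. Since $C\cap J$ is compact and $C\cdot k\subset K$, we have
\[
m_H-m_J\leq\dim C-\dim(C\cap J)=\dim C\cdot k\leq\dim K,
\]
which is \eqref{eq:ineq}.

Assume now that equality holds. Then $C\cdot k$ is open and closed in $K$, so $K=C\cdot k\subset O$. By Lemma \ref{lem:meets}, $O$ is the only open orbit. Therefore $\Sigma=S\setminus O$ is the set of those $s\in S$ at which the infinitesimal action
\[
\fh\to\fs,\qquad(y,z)\mapsto y-s(z),
\]
is not surjective. It is defined by the vanishing of minors, so it is a closed analytic subset of $S$.

We claim that $C\cap J$ is a maximal compact subgroup of $J$. Let $C_J$ be a maximal compact subgroup of $J$ containing it, and choose $h\in H$ with $hC_Jh^{-1}\subset C$. The group $hC_Jh^{-1}$ fixes $h\cdot k$. It therefore fixes the image of this point under the equivariant retraction $S\to K$, and this image is $h'\cdot k$ for some $h'\in C$. It follows that
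\[
h'^{-1}h\,C_J\,h^{-1}h'\subset C\cap J\subset C_J .
\]
The two outer groups have the same dimension and the same finite number of components. Hence they coincide, which proves the claim.

By \eqref{eq:he}, the inclusion of $K=C/(C\cap J)$ in $O$ is a homotopy equivalence. So is the inclusion of $K$ in $S$, and hence so is that of $O$ in $S$. Thus $H^*(S,S\setminus\Sigma;\mathbb Z/2)=0$, and (F4) forces $\Sigma=\emptyset$.
\end{proof}

\section{Global integration}\label{sec:real}

We combine the two obstructions to obtain the criterion over $\R$, and then draw some consequences.

\subsection{The real criterion}

Let $\g$ be a real post-Lie algebra, $\fs=\g/\fr$, and $\pi\colon\g\to\fs$ the projection. By (F1), $\nabla_x$ induces a derivation of $\fs$, which equals $\ad_{\alpha(x)}$ for a unique $\alpha(x)\in\fs$. Put $\beta=\alpha+\pi$, so that $\nabla_x+\ad_x$ induces $\ad_{\beta(x)}$. Both $x\mapsto\nabla_x$ and $x\mapsto\nabla_x+\ad_x$ are representations of $\og$, so $\alpha$ and $\beta$ are morphisms of Lie algebras $\og\to\fs$. Hence
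\[
\fh_0=\{(\beta(x),\alpha(x)):x\in\g\}
\]
is a subalgebra of $\fs\oplus\fs$, and $\fh_0+\fd=\fs\oplus\fs$ because $\beta-\alpha$ is surjective. For semisimple $\g$, this subalgebra appears in \cite[Proposition 2.14]{BDV}.

\begin{defn}
Let $\fh$ be the normalizer of $\fh_0$ in $\fs\oplus\fs$. The \emph{defect} of $\g$ is the integer
\[
\df(\g)=\iota(\fd)+\iota(\fh\cap\fd)-\iota(\fh).
\]
\end{defn}

The algebra $\fh$ is the Lie algebra of the stabilizer of $\fh_0$ in $\Aut(\fs)\times\Aut(\fs)$, which is an algebraic group. So Theorem \ref{thm:transitive} applies, and $\df(\g)\geq0$. To compute the defect from the structure constants, one only solves linear systems and finds the signatures of three quadratic forms.

\begin{thm}\label{thm:real}
For a finite-dimensional real post-Lie algebra $\g$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\g$ is the post-Lie algebra of a post-Lie group;
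\item[(ii)] the post-Lie Magnus expansion extends to an analytic diffeomorphism $X\colon G\to\oG$ satisfying \eqref{eq:global};
\item[(iii)] the brace series $E$ extends to an analytic map $\g\to\GL(\g)$;
\item[(iv)] $\tr R_y=0$ for every $y$ in the nilradical of $\g$, and $\df(\g)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:magnus}, it suffices to prove that (i) and (iv) are equivalent. Let $q\colon G\to S$ be the surjective morphism with differential $\pi$. Since $q(e^{t\nabla_x}(a))=e^{t\alpha(x)}q(a)e^{-t\alpha(x)}$, Formula \eqref{eq:P} gives
\begin{equation}\label{eq:piP}
\pi P_a(x)=\beta(x)-q(a)\big(\alpha(x)\big).
\end{equation}

Let $H_0\subset H$ be the connected subgroups of $S\times S$ with Lie algebras $\fh_0\subset\fh$. The group $H_0$ is normal in $H$ and has an open orbit in $S$. If $H$ is transitive, it permutes the $H_0$-orbits transitively, so they are all open and $H_0$ is transitive. By Theorem \ref{thm:transitive}, the defect therefore vanishes if and only if all $H_0$-orbits are open. In view of \eqref{eq:piP}, this reads
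\begin{equation}\label{eq:star}
\df(\g)=0\iff\pi P_a\colon\g\to\fs\text{ is surjective for all }a\in G.
\end{equation}
If (i) holds, every $P_a$ is invertible, and (iv) follows from \eqref{eq:star} and Proposition \ref{prop:nec}.

Conversely, assume (iv). By (F1), $R_y(\g)\subset\fr$ for $y\in\fr$. So $\fr$ is a post-Lie subalgebra, and $\tr(R_y|_{\fr})=\tau(y)$ for $y\in\fr$. Moreover $\fr\tri\fr\subset\fn$, again by (F1). Hence $\fr$ is integrable by Proposition \ref{prop:suff}.

Let $G_\fr$ be the radical of $G$, a closed connected subgroup stable under $\Aut(G)$. The connected subgroup of $\oG$ with Lie algebra $\overline\fr$ maps into $G_\fr\rtimes\Aut(G)$, so it preserves $G_\fr$. As $\fr$ is integrable, $P_a(\fr)=\fr$ for all $a\in G_\fr$, so this subgroup is transitive on $G_\fr$. Thus $G_\fr$ is contained in a single $\oG$-orbit.

The action of $\oG$ descends to $G/G_\fr$, where the infinitesimal action at the class of $a$ is $\pi P_a$. By \eqref{eq:star}, all orbits in $G/G_\fr$ are open, so there is only one. Every $\oG$-orbit in $G$ therefore meets $G_\fr$. Hence $\oG$ is transitive on $G$, and (i) follows from Lemma \ref{lem:basic}.
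\end{proof}

\begin{example}\label{ex:sl2}
Neither condition in (iv) can be omitted. The one-dimensional algebra with $x\tri x=x$ has defect zero, but $\tau(x)=1$. Here $E(tx)=1+t$, which is not invertible at $t=-1$.

Next let $\g=\mathfrak{sl}_2(\R)$, so that $\fn=0$. Let $\mathfrak b$ be the upper triangular subalgebra, and put $z_\pm=e_{21}\pm e_{12}$. Each decomposition $\g=\R z_\pm\oplus\mathfrak b$ defines a post-Lie algebra $\g_\pm$ by $x\tri y=-[x_{\mathfrak b},y]$, where $x_{\mathfrak b}$ is the component of $x$ in $\mathfrak b$. One finds
\[
\fh=\fh_0=\R z_\pm\times\mathfrak b,\qquad\fh\cap\fd=0,\qquad\iota(\fd)=1.
\]
The form $\kappa$ is nonnegative on $\mathfrak b$, negative on $z_-$ and positive on $z_+$. Hence $\df(\g_-)=0$ and $\df(\g_+)=1$, so $\g_-$ is integrable and $\g_+$ is not. Yet conjugation by $\operatorname{diag}(i,1)$ identifies their complexifications. In particular the invariance of integrability under complexification, proved for nilpotent $\g$ in \cite[Theorem 4.1]{DO2}, fails in general.
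\end{example}

\subsection{Consequences}

\begin{cor}\label{cor:solv}
Let $\g$ be a real post-Lie algebra that is solvable or, more generally, has a compact Levi subalgebra. Then $\g$ is integrable if and only if $\tau(\fn)=0$. In particular, if $\g$ is nilpotent, it is integrable if and only if $\tau=0$.
\end{cor}

\begin{proof}
Here $\kappa$ is negative definite, so $\iota$ is the dimension. The relation $\fh+\fd=\fs\oplus\fs$ then gives $\df(\g)=0$.
\end{proof}

\begin{cor}\label{cor:exp}
Let $\g$ be a real post-Lie algebra such that $\exp$ and $\oexp$ are diffeomorphisms. Then $\chi$ extends to an analytic map $\g\to\g$ if and only if $\tau(\fn)=0$. In this case the extension is a diffeomorphism and
\[
\BCH_{[[-,-]]}\big(\chi(x),\chi(y)\big)=\chi\big(\BCH_{[-,-]}(x,e^{\nabla_{\chi(x)}}y)\big),\quad\forall x,y\in\g,
\]
where each $\BCH$ denotes the group law in exponential coordinates.
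\end{cor}

\begin{proof}
A Lie group whose exponential map is a diffeomorphism is solvable. Apply Corollary \ref{cor:solv} and Proposition \ref{prop:magnus}, with $\chi=\oexp^{-1}\circ X\circ\exp$.
\end{proof}

\begin{rem}
The formal theorem \eqref{eq:bch} of \cite{MQS} corresponds to the nilpotent case of Corollary \ref{cor:exp}. Indeed, its homogeneous components are identities in the free post-Lie algebra on two generators over $\mathbb Q$, so they can be checked in the real truncations of that algebra. There $\g$ and $\og$ are nilpotent, and $\tau=0$ because $R_y$ raises the degree. For $[-,-]=0$, Corollary \ref{cor:solv} is the criterion of \cite{Hel,Seg} for pre-Lie algebras.
\end{rem}

Let a finite-dimensional Lie algebra $\mathfrak f$ act on a Lie algebra $\g$ through $\varrho\colon\mathfrak f\to\Der(\g)$, and denote also by $\varrho$ the action on $G$ of its simply connected group $F$. A \emph{relative Rota--Baxter operator} of weight one is a linear map $B\colon\g\to\mathfrak f$ such that
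\[
[Bx,By]=B\big(\varrho(Bx)y-\varrho(By)x+[x,y]\big).
\]
It defines the post-Lie product $x\tri y=\varrho(Bx)y$. Following \cite{JSZ}, we call $B$ integrable if it is the differential at $e$ of a smooth map $\mathcal B\colon G\to F$ such that $\mathcal B(a)\mathcal B(b)=\mathcal B\big(a\,\varrho(\mathcal B(a))b\big)$.

\begin{cor}\label{cor:RB}
A real relative Rota--Baxter operator of weight one is integrable if and only if its post-Lie algebra satisfies $\tau(\fn)=0$ and $\df(\g)=0$.
\end{cor}

\begin{proof}
If $\mathcal B$ exists, then $a\tri b=\varrho(\mathcal B(a))b$ makes $G$ a post-Lie group integrating $\g$, and Theorem \ref{thm:real} applies. Conversely, $B\colon\og\to\mathfrak f$ is a morphism of Lie algebras. It integrates to $\overline B\colon\oG\to F$, with $\Lambda=\varrho\circ\overline B$. If both obstructions vanish, \eqref{eq:global} shows that $\mathcal B=\overline B\circ X$ integrates $B$.
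\end{proof}

Burde, Dekimpe and Monadjem conjectured in \cite{BDM2} that there is no complex post-Lie algebra with $\og$ perfect and not semisimple, and with $\g$ nilpotent, simple or semisimple. Damele and Loi \cite{DL} observed that an example with $\g$ nilpotent could not be integrable. It turns out that integrability is automatic when $\og$ is perfect.

\begin{cor}\label{cor:levi}
Let $\g$ be a complex post-Lie algebra such that $\tau(x\tri y)=0$ for all $x,y\in\g$. Then the Levi subalgebras of $\g$ and $\og$ are isomorphic. This applies whenever $\og$ is perfect, and whenever $\g$ is semisimple and $\og$ is unimodular. In particular, the conjecture of \cite{BDM2} holds.
\end{cor}

\begin{proof}
By Theorem \ref{thm:complex} and Lemma \ref{lem:basic}, the manifolds $G$ and $\oG$ are diffeomorphic. Each of them retracts onto a compact real form of its semisimple Levi factor. By a theorem of Scheerer \cite{Sch}, homotopy equivalent simply connected compact Lie groups are isomorphic. This proves the first assertion.

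If $\og$ is perfect, then $\tau=0$ by Lemma \ref{lem:relinv}. If $\g$ is semisimple, its derivations have trace zero, so \eqref{eq:tau} gives $\tau=0$ when $\og$ is unimodular.

Finally, let $\og$ be perfect. If $\g$ is nilpotent, then $\og$ is solvable, hence zero. If $\g$ is semisimple, a Levi subalgebra of $\og$ has dimension $\dim\g=\dim\og$, so $\og$ is semisimple and isomorphic to $\g$.
\end{proof}

\end{document}
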